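\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Efficiency of Best-Response Dynamics under Random Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an undirected network formation game with $n$ players, a common target and fair cost sharing, the best equilibrium is nearly optimal, while the worst can cost $n$ times the optimum. We ask which equilibria arise when the network grows from nothing. The players arrive in uniformly random order, and a \emph{deviator rule} schedules best-response moves between arrivals. In 2008, Charikar, Karloff, Mathieu, Naor and Saks bounded the resulting cost by $\sqrt n\polylog n$ times the optimum.

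We prove that the exponent $1/2$ is tight. There are games in which a rule that knows nothing about future arrivals leads the players, with high probability, to a Nash equilibrium of cost $\sqrt n/\polylog n$ times the optimum. We also show that two natural restrictions each remove the polynomial loss. Every rule that restores equilibrium between arrivals has expected ratio $e^{O(\sqrt{\log n})}$. Activating a uniformly random player at every step gives expected ratio $O(\log^3 n)$.
\end{abstract}

\section{Introduction}

A game with many Nash equilibria (NE) makes no single prediction. Network formation games are an extreme case, since the costs of their equilibria can differ by a factor linear in the number of players. A natural way to choose among these equilibria is to ask which of them the players reach by best-response (BR) dynamics.

Feldman, Snappir and Tamir \cite{FST} showed that the answer depends strongly on the \emph{deviator rule}, which selects the next player to move. Their bounds are taken over the worst initial profile. They ask what happens for restricted or random initial profiles, and for randomized rules.

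We study these questions at the most natural starting point, the empty network, with players who join in random order. No expensive structure is then supplied in advance, and the order of arrival is not adversarial. Whatever inefficiency appears is created by the dynamics. Charikar et al.\ \cite{CKMNS} analyzed this model and obtained an upper bound of $\sqrt n\polylog n$. They also obtained a polylogarithmic bound when nobody moves until everybody has arrived, which leaves an exponential gap between the two models.

We determine the worst-case inefficiency in the random-order model up to polylogarithmic factors, and we identify two classes of rules that perform far better than the worst case.

\subsection{Model and Problem Statement}

A game is given by an undirected graph with edge costs $c_e\ge0$, a root $r$, and $n$ players, each with a source node. Players may share a source; attaching each to a private edge of cost zero makes the sources distinct. In a \emph{state} $p$, every present player holds a simple path from her source to $r$. If $n_e$ players use edge $e$, each pays $c_e/n_e$ for it. The social cost $SC(p)$ is the total cost of the edges in use. We write $\OPT$ for the minimum cost of a tree connecting $r$ and all $n$ sources.

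The \emph{price} of an edge for a player is its cost divided by one plus the number of its \emph{other} users. A best response is a path of minimum total price. A player is \emph{suboptimal} if her path is not a best response, and a state without suboptimal players is a NE.

{\bf Arrivals and deviator rules.}
The network is initially empty. The players arrive in uniformly random order, and each takes a best response on arrival. After every event, a deviator rule either admits the next player or names a suboptimal player, who switches to a best response. After the last arrival it must continue until a NE is reached. The rule may depend on the game and on the history, but not on future arrivals. Its \emph{ratio} is the expected cost of the final NE divided by $\OPT$.

{\bf Potential and entry prices.}
Let $H_j=1+\frac12+\dots+\frac1j$. Rosenthal's potential \cite{Ros} is $\Phi(p)=\sum_e c_eH_{n_e}$. It decreases with every improving move, and $SC\le\Phi\le H_n\cdot SC$. For any player $i$, present or not, her \emph{entry price} $f_p(i)$ is the minimum of $\sum_{e\in P}c_e/(n_e+1)$ over paths $P$ from her source to $r$. The arrival of $i$ raises $\Phi$ by exactly $f_p(i)$. Let $\dist(i,j)$ be the distance between the sources of $i$ and $j$.

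\begin{observation}\label{ob:entry}
In every state, $f_p(i)\le\OPT$ and $|f_p(i)-f_p(j)|\le\dist(i,j)$. Moreover,
\[
\sum_{i\text{ present}}f_p(i)\le\min\{SC(p),\ \Phi(p)/2\}.
\]
\end{observation}
\begin{proof}
The first two statements hold because $f_p$ is a distance to $r$ under edge lengths at most $c_e$. Using each player's own path bounds the sum by $\sum_e c_en_e/(n_e+1)$, and $j/(j+1)\le\min\{1,H_j/2\}$ for $j\ge1$.
\end{proof}

\subsection{Our Results}

Section \ref{sec:lower} contains the main result. We construct games and a rule that, with high probability, reaches a NE of cost $\sqrt n/\polylog n$ times $\OPT$ (Theorem \ref{thm:main}). Thus the bound of \cite{CKMNS} is tight up to polylogarithmic factors. No player ever leaves, every move is a strictly improving best response, and the result holds however ties are broken. As in \cite{CKMNS}, the parameter $n$ is the number of players. Our graphs have exponentially many nodes.

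Section \ref{sec:upper} gives positive results for all graphs. Every rule that reaches a NE before admitting the next player has ratio $e^{O(\sqrt{\log n})}$ (Theorem \ref{thm:eq}). If at every step a uniformly random player is activated, who arrives if she is absent and best-responds otherwise, the ratio is $O(\log^3n)$ (Theorem \ref{thm:random}). This last process needs no coordination at all.

Theorem \ref{thm:random} also covers the schedule that makes no moves before the last arrival. By Markov's inequality, our lower bound therefore persists, with probability $1-o(1)$, if $\OPT$ is replaced by the best NE reachable under the same arrival order. That is the analogue of the benchmark in \cite{FST}.

\subsection{Related work}

Anshelevich et al.\ \cite{AD} introduced these games and showed that the price of anarchy is $n$ and the price of stability is at most $H_n$. The price of stability is constant when every node hosts a player \cite{BFM}. For a common target, Li's bound of $O(\log n/\log\log n)$ \cite{Li} was recently improved to $O(\log\log n)$ by Mamageishvili \cite{Mam}. These results do not say which equilibrium is reached from the empty network.

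Chekuri et al.\ \cite{CCLNO} initiated that study with a two-phase model, in which all arrivals precede all moves. For that model, with adversarial arrival order, Charikar et al.\ \cite{CKMNS} gave bounds of $O(\log^3n)$ and $\Omega(\log n)$. Their upper bound for random arrivals interleaved with moves is the closest result to ours, and we include a short proof of it. We know of no earlier superlogarithmic lower bound for random arrivals.

Chawla et al.\ \cite{CNPSU} consider adversarial arrivals \emph{and departures}, and compare with a minimum spanning tree of all nodes. They prove a lower bound of $\Omega(n^{1/3})$, and an upper bound of $O(\log n)$ for a particular way of restoring equilibrium. From their lower bound we take the idea of auxiliary players who make a long path look cheap. Their auxiliary players then depart. Ours must be drawn away by better offers and used again. Boarding a path and leaving it in reverse order, with almost no loss of potential, is in the spirit of reversible computation \cite{Ben}. A different way to obtain good outcomes, by advertising a good profile, is studied by Balcan, Blum and Mansour \cite{BBM}.

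\section{Arbitrary Deviator Rules}\label{sec:lower}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for infinitely many $n$ there are an $n$-player game and a deterministic deviator rule with the following property. With probability at least $1-1/n$ over the arrival order, the NE reached costs at least $(\sqrt n/\log^Cn)\cdot\OPT$.
\end{theorem}

We first describe the idea. Suppose that $t$ \emph{clients} with almost the same source each hold a private \emph{road} of cost $2\ell$. A newcomer pays $\ell$, which multiplies the potential by $1+\frac1{2t}$. If this potential could be spread without loss over $t+1$ private roads, it would grow like $\sqrt t$.

No best response buys such a road, since sharing an existing one is cheaper. We therefore use \emph{helpers}. They board an empty road one after another, each paying for a short new piece, until it is cheap enough for a client. Once the client has moved in, the helpers pay slightly less than they did on boarding. They leave in reverse order and board an old road. They stay there while its client moves out, which raises their costs again. Thus a few helpers can rebuild all the roads, one at a time. We do this in stages, in each of which the number of clients grows slightly. The last stage merges the private roads into shared ones that form a NE.

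Section \ref{sec:net} defines the network and Section \ref{sec:rule} defines the schedule. Section \ref{sec:verify} verifies every move, and Section \ref{sec:final} completes the proof.

\subsection{The Network}\label{sec:net}

{\bf Parameters.}
Let $x$ be a large integer; all inequalities below are for sufficiently large $x$. Put
\[
N=x^4,\quad L=\lceil\ln N\rceil,\quad k=2L^2,\quad q=k^2,\quad m=k^8,\quad Q=k^{25},\quad \gamma=1+\frac1{2k}+\frac5{k^2}.
\]
There will be $t_s$ clients at the end of stage $s$, where $t_s=0$ for $s\le0$ and
\[
t_s=\min\bigl\{N,\ t_{s-1}+\max\{1,\lfloor t_{s-1}/k\rfloor\}\bigr\}\qquad(s\ge1).
\]
Define $S$ so that $S-2$ is the first index with $t_s=N$. The stages are $0,\dots,S$. Stage $s$ uses the lengths
\[
\ell_s=\gamma^{-s},\quad \beta_s=\frac{\ell_s}{k},\quad \lambda_s=\frac{\ell_s}{k^5},\quad \delta_s=\frac{\ell_s}{k^8},\quad \eps_s=\frac{\ell_s}{k^{11}},\quad \eta_s=N^{-2(S-s+1)},
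\]
and $\Delta_s=(1+1/k+5/k^2)\delta_s$. We omit the index $s$ when the stage is clear.

We have $t_s=s$ for $s\le2k$. After that, $t_s-k$ grows by a factor of at least $1+1/k$ per stage until the cap $N$ applies. Also, $t_s+k$ never grows by a larger factor. Hence $S=O(kL)$, and $(1+1/k)^s\le\gamma^{2s}=O((1+1/k)^s)$ for $s\le S$. It follows that for $1\le s\le S$,
\begin{equation}\label{eq:scale}
\Omega\bigl(1/\sqrt{t_{s-1}+1}\bigr)\le\ell_s\le\sqrt{k/t_s}.
\end{equation}
In particular, $N\eta_s\le1/N$ is smaller than $\ell_s$ divided by any fixed power of $k$. Note also that
\begin{equation}\label{eq:beta}
\beta_s\ge\ell_{s-1}-\ell_s,\qquad N\eta_{s-1}=\eta_s/N,\qquad \ln(1/\eta_s)=O(k^2).
\end{equation}
Let $s^*$ be the first index with $\ell_{s^*}\le1/x$. By \eqref{eq:scale}, $t_{s^*}\le2kx^2$, so $s^*<S-2$.

{\bf Players.}
The graph consists of a tree rooted at $r$, together with \emph{outer nodes} and their edges. The outer nodes are $v,v_1,\dots,v_{x^3}$ and the \emph{sites}. Each $v_i$ hosts $x$ clients and is joined to $v$ by a \emph{leg} of cost $\rho=\ell_S/x$. All other players are \emph{workers} and reside at sites.

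Put $x_s=1$ for $s<S$ and $x_S=x$. The \emph{crew} of stage $s\ge1$ consists of:
\begin{itemize}
\item three \emph{selectors}, who choose the part of the tree that will be used;
\item $Q$ \emph{carriers}, who make the path to that part cheap;
\item one \emph{closer}, who ends the stage;
\item two \emph{teams}, each made of $x_s$ \emph{lanes}. A lane has $m$ helpers and $q+1$ \emph{keys}, who direct the helpers to the correct old road. The $K=x_sm$ helpers of a team are numbered $1,\dots,K$.
\end{itemize}
The crew of stage $0$ has only three selectors.

Crew $s$ is drawn from a pool $U_s$ of sites. The pool $U_0$ has three sites with $k^3N$ workers each. The pool $U_S$ has one site per role, with one worker each. For $0<s<S$, the pool $U_s$ has $k^{70}$ sites with $\mu_s$ workers each, where
\[
\alpha_s=\frac{\max\{1,t_{s-2}\}}{k^3N},\qquad \mu_s=\Bigl\lceil\frac1{4k^{36}\alpha_s}\Bigr\rceil .
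\]

{\bf Hubs.}
The root is the only \emph{hub} of level $-1$. For $0\le s\le S$, every hub of level $s-1$ is the root of a \emph{selection tree}. Its nodes are the words over $\{1,2,3\}$ of length at most $D$ with no two equal adjacent letters. A word of length $i$ is joined to its parent by an edge of cost $b_i=10^{i-D}\beta_s$; we use this notation also for $i=0$. The leaves are the hubs of level $s$. Thus the edge from a level-$s$ hub to its parent, its \emph{hub edge}, costs $\beta_s$. Every hub of level $s\ge1$ has an additional child, its \emph{exit}, at distance $10\beta_s$.

Every hub of level $s<S$ has a \emph{label}, which assigns the roles of crew $s+1$ to distinct sites of $U_{s+1}$. At level $S-1$ all labels use the same assignment, and a label also specifies an ordered partition of $\{1,\dots,N\}$ into $x^3$ sets of size $x$. We take $D$ large enough that in every selection tree, for every permutation of the three letters, every possible label occurs at a leaf that begins with that permutation and ends with $123$.

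{\bf Roads.}
Every hub of level $s\ge1$ has $t_s/x_s$ roads of level $s$. Road $i$ consists of a path $z_{i,0},\dots,z_{i,K}$ in the tree and an \emph{end edge}. The node $z_{1,0}$ is the hub, and $z_{i+1,0}=z_{i,k}$. The first $k$ edges of all the roads form the \emph{spine}, and the rest of a road is its \emph{private part}.

For $s<S$, the end edge joins $z_{i,K}$ to $v$ and costs $w=(1-k^{-2})\ell$. For $s=S$, it joins $z_{i,K}$ to $v_i$ and costs $w=\ell/(4L)$. Put $\bar d=\delta$ for $s<S$ and $\bar d=\delta/L$ for $s=S$. The edge $z_{i,j-1}z_{i,j}$ costs
\[
d_j=\min\Bigl\{\bar d,\ \frac1k\max\{\eta,\ y_{j-1}/x_s\}\Bigr\},\qquad\text{where } y_j=d_1+\dots+d_j .
\]
The $d_j$ are nondecreasing, and $y_k=\eta$. After the first $kx_s$ edges, $y_j$ grows by a factor $1+1/(kx_s)$ per edge until $d_j=\bar d$. By \eqref{eq:beta} this takes $O(k^3x_s)$ edges. Hence
\begin{equation}\label{eq:length}
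y_K=(1-O(k^{-5}))\,\ell\quad(s<S),\qquad y_K=(1-O(k^{-5}))\,x\ell/L\quad(s=S).
\end{equation}
If helpers $1,\dots,j$ board an empty road at $z_{i,1},\dots,z_{i,j}$, then helper $j$ pays on it
\[
\pi_j=\sum_{a\le j}\frac{d_a}{j-a+1}\le Ld_j .
\]

For $s\ge2$, subdivide the private part of every road of level $s-1$ by tree nodes $g_1,g_2,a_1,\dots,a_m$. Their distances from the spine are $\lambda_s$ for $g_1$, $2\lambda_s$ for $g_2$, and $2\lambda_s+u\Delta_s$ for $a_u$. The part between $a_m$ and $v$ has cost at least
\begin{equation}\label{eq:rest}
(2-2k^{-2})\gamma\ell_s-2\lambda_s-m\Delta_s=(1+3k^{-2}-O(k^{-3}))\ell_s\ge\ell_s .
\end{equation}
In particular, after subdivision, the edge at $v$ of a road of level $a<S$ costs at least $2\ell_a/3$.

{\bf Steps.}
Fix $s\ge1$ and a hub $h$ of level $s-1$. Stage $s$ has $t_s/x_s$ steps, and step $i$ fills road $i$ of a level-$s$ hub. The first $t_s-t_{s-1}$ of the steps $1,\,1+(k+1),\,1+2(k+1),\dots$ are \emph{fresh}; they serve newly arriving clients. All other steps are \emph{old}. Every fresh step other than step $1$ is followed by at least $k$ old steps.

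An old step empties $x_s$ roads of $h$, its \emph{donors}. For $s<S$, the donor of the $j$-th old step is road $j$. For $s=S$, the donors of step $i$ are given by the $i$-th set in the label of $h$.

Team $i\bmod2$ \emph{builds} road $i$. In step $i\ge2$ the other team \emph{rests}. If the step is old, its donors are assigned to the lanes of the resting team, one to each. If it is fresh, the resting team parks on the donor of step $i+2$.

The following numbers record the helpers' deficit after a fresh step. Let $\theta_1=\theta_2=0$, and for $i\ge2$,
\[
\theta_{i+1}=\begin{cases}
\theta_{i-1}+1&\text{if step $i$ is fresh,}\\
\theta_{i-1}&\text{if step $i-2$ is fresh,}\\
\max\{0,\ \theta_{i-1}-\frac1{k-1}\}&\text{otherwise.}
\end{cases}
\]
Since $k$ is even, fresh steps of the same parity are at least $2(k+1)$ apart. Hence $0\le\theta_i\le1$. In stage $S$ all $\theta_i$ are zero.

{\bf Links.}
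The edges at sites are called \emph{links}, and they all lead to tree nodes. Let $A=A_s$ be $20$ for $s<S$ and $20\ell_{s^*}$ for $s=S$. For $0<s<S$, every site of $U_s$ has a \emph{home link} to $r$. Every site of $U_S$ has a home link to each hub of level $s^*$. Home links cost $A+\frac34\beta_{s-1}$.

For every hub $h$ of level $s-1$ we add the links below, using the roles assigned by the label of $h$. For $s=0$ only item 1 applies. The \emph{relative price} of one of these links is its cost plus the price of the tree path from its endpoint to $h$.
\begin{enumerate}
\item Selector $a$ is linked to every word that ends in $a$ in the selection tree of $h$. For a word of length $i$ the cost is $A-b_i-\frac34b_{i-1}$.
\item Every carrier is linked to every leaf of this selection tree, at cost $A-\frac34\beta$.
\item The exit of every such leaf is linked to the closer at cost $A-10\beta$, and to every other site of $U_s$ at cost $A-7\beta$.
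\item \emph{Road links.} At every such leaf, helper $j$ of the team that builds road $i$ is linked to $z_{i,j}$ at cost
\[
A-\tfrac{11}{24}\,i\eta-\pi_j-\theta_id_j .
\]
Let $J_{i,j}$ be the relative price of this link in the following state. The leaf ends in $123$, the selectors are on the last three nodes of its path, and the carriers are at the leaf. Roads $1,\dots,i-1$ carry $x_s$ clients each, and helpers $1,\dots,j-1$ are on road $i$. This number does not depend on the leaf.
\item \emph{Donor links.} On each donor assigned to a lane, the members of the lane have \emph{ranks} $1,\dots,q+1+m$. The keys come first, in an order that is reversed from each donor of the lane to the next. The helpers follow, in decreasing order of their numbers. Ranks $1,\dots,q$ are linked to $g_1$, rank $q+1$ to $g_2$, and rank $q+1+u$ to $a_u$. In the \emph{nominal state} of such a link, the other users of the private part are its client and the lower ranks.
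\item \emph{Parking links.} For a fresh step $i>1$, the resting helpers are also linked to $g_1$ on the donor of step $i+2$. In the nominal state of such a link, the other users are the client, the keys of ranks $1,\dots,q$, and the helpers of lower rank on their parking links.
\end{enumerate}
The costs in items 5 and 6 are chosen so that, in the nominal state, the link together with the path to the spine has the following \emph{nominal price}:
\[
\begin{array}{ll}
A+i\eta&\text{for a key on a donor of step $i$,}\\[2pt]
A-\theta_{i-1}d_j-\delta-\delta/k^2&\text{for helper $j$ on a donor of step $i$,}\\[2pt]
J_{i+1,j}+\eta/24&\text{for helper $j$ parking in step $i$.}
\end{array}
\]
By \eqref{eq:beta}, the spine of $h$ adds between $0$ and $\eta/N$ to the relative price. The links in items 4--6 cost $A\pm\beta/100$. Every link costs between $A-10\beta$ and $A+\beta$, and only exit links cost less than $A-1.1\beta$.

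\subsection{The Deviator Rule}\label{sec:rule}

Give the players independent uniform arrival times in $[0,1]$. The sorted list of times is independent of the arrival order, so the rule can draw this list itself.

A worker's path is \emph{direct} if it consists of one link and the tree path to $r$. All prescribed paths of workers are direct. A client on a road uses that road and the tree path to $r$, preceded by her leg if the road ends at $v$. The schedule \emph{opens} one hub of each level. All other hubs are \emph{closed}, and their hub edges and subtrees are unused.

Let $h$ be the open hub of level $s-1$. Stage $s$ proceeds as follows.

\medskip\noindent{\bf Opening.}
The rule picks a leaf of the selection tree of $h$ that ends in $123$ and, if $s<S$, has the desired label. It activates the selectors in the order of the letters of this word, and each moves to the next node on the path to the leaf. The carriers then move to the leaf.

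\medskip\noindent{\bf Step $i$.}
Parts (a) and (b) are omitted for $i=1$.
\begin{itemize}
\item[(a)] The keys of the resting team move to their next donors, in increasing order of their ranks there. If the step is fresh, only ranks $1,\dots,q$ move, and the last key follows in part (a) of step $i+2$.
\item[(b)] The resting helpers leave road $i-1$ in the order $K,\dots,1$. They take their donor links if the step is old, and their parking links if it is fresh.
\item[(c)] The building helpers take their links to road $i$ in the order $1,\dots,K$.
\item[(d)] If the step is old, the clients on its donors move to road $i$. If it is fresh, the rule admits players until a client arrives, and she takes road $i$.
\end{itemize}

\noindent{\bf Closing.}
The closer moves to the exit of the new hub. Then every other worker of $U_s$ who is alone at her site moves there.

\medskip
Stage $0$ consists only of the selectors' moves. The first three are their arrivals, and the rest take place at time $\alpha_1$. Each later stage starts as soon as the previous one ends, except that stage $S-1$ waits until all players have arrived. The \emph{current} stage is the last one that has started.

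For $0<s<S$, the rule chooses crew $s$ at time $\alpha_s$ among the sites of $U_s$ with exactly one arrival so far. The desired label at level $s-1$ names this crew. At the start of stage $S-1$, the rule knows which client will hold each road of level $S-1$. It picks the label whose $i$-th set lists the roads of the clients of $v_i$.

We also prescribe the paths of arriving workers. A worker who arrives at an occupied site copies the path used there. The first worker at a site of $U_s$, $s\ge1$, takes her home link if stage $s$ has not ended; for $s=S$ this is the link to the open hub. If stage $s$ has ended, she goes to the exit of the open hub of level $s$.

\begin{claim}\label{cl:time}
With probability at least $1/30$, all of the following hold.
\begin{enumerate}
\item By time $\alpha_1$, no client has arrived, and every site of $U_0$ has had exactly one arrival.
\item For $0<s<S$, crew $s$ can be chosen, and is chosen no later than the opening of level $s-1$. None of its sites has a second arrival before stage $s$ ends.
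\item No worker of $U_S$ arrives before stage $s^*$ ends.
\end{enumerate}
\end{claim}
\begin{proof}
The condition on $U_0$ has probability at least $e^{-3}$, since $\alpha_1=1/(k^3N)$. We show that everything else has probability $1-o(1)$.

Let $\tau_j$ be the arrival time of the $j$-th client. By Markov's inequality, each of the events $\tau_j\le j/(k^3N)$ and $\tau_j>k^3j/N$ has probability at most $k^{-3}$. Since $S\le k^2$, we may assume that neither occurs for any $j=t_s$ with $s\ge1$. Then $\tau_1>\alpha_1$, and for $0<s<S$, level $s-1$ is not opened before time $\alpha_s$. As $t_s\le4\max\{1,t_{s-2}\}$, stage $s$ ends by time $4k^6\alpha_s$. This includes $s=S-1$, for which $4k^6\alpha_s\ge1$.

A site of $U_s$ has exactly one arrival by time $\alpha_s$ with probability $\mu_s\alpha_s(1-\alpha_s)^{\mu_s-1}\ge k^{-36}/8$. The crew has at most $2Q$ roles. By Chebyshev's inequality there are enough such sites, except with probability $O(k^{-34})$. Given the history up to time $\alpha_s$, a chosen site has another arrival by time $4k^6\alpha_s$ with probability at most
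\[
(\mu_s-1)\frac{4k^6\alpha_s}{1-\alpha_s}\le2k^{-30}.
\]
A union bound over at most $2QS\le2k^{27}$ chosen sites gives item 2.

Finally, stage $s^*$ ends by time $2k^4/x^2$, and $U_S$ has $O(xk^8)$ workers. This gives item 3.
\end{proof}

\subsection{Every Prescribed Path Is a Best Response}\label{sec:verify}

Assume the event of Claim \ref{cl:time}. We show, by induction over arrivals and moves, that every prescribed path is the player's \emph{unique} best response. In particular, every player who is asked to move is suboptimal. By induction, at most one link is in use at each site. Below, $s$ is the current stage.

\begin{claim}\label{cl:backbone}
Once the carriers of stage $s\ge1$ have moved, the tree path from the open level-$s$ hub to $r$ has price at most $\eps/2$.
\end{claim}
\begin{proof}
Its part in the selection tree of stage $a$ costs at most $2\beta_a$, and $\sum_a\beta_a=O(1)$. The part with $a=s$ has at least $Q$ users, and the other parts have at least $Q+t_{s-1}$. By \eqref{eq:scale}, the price is $O(\beta_s/Q+1/(Q+t_{s-1}))=O(\ell_s/\sqrt Q)$.
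\end{proof}

\begin{claim}\label{cl:detour}
Let $P$ be a simple path to $r$.
\begin{enumerate}
\item If the last outer node of $P$ is a site and is not its first node, then $P$ has price at least $\ell_s$.
\item If $P$ starts at a tree node and meets an outer node, then it has price at least $\ell_s/(4L)=L\beta_s/2$. The only possible exception is that $s=S$, the path starts off the spine on a level-$S$ road, and the private part of some level-$S$ road carries both clients and helpers.
\end{enumerate}
\end{claim}
\begin{proof}
All hubs of level above $s$ are closed. By \eqref{eq:beta}, the tree path from a hub of level $a>s$ therefore has price at least $\ell_s-\ell_a$.

A path through a site contains an unused link. This link costs at least $1$, or at least $\ell_{s^*}$ if the site is in $U_S$. Every tree path from a neighbor of a site of $U_S$ passes through a hub of level $s^*$. This proves item 1.

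For item 2, we may now assume that the last outer node is $v$ or some $v_i$. Then $P$ ends with a whole road, of some level $a$, followed by a tree path. By the first paragraph, it suffices to show that this road has price at least $\ell_a/(4L)$. There are three ordinary cases.
\begin{itemize}
\item If $a<S$, its edge at $v$ has at most one user, and so has price at least $\ell_a/3$.
\item If $a=S$ and the road has no clients, its end edge has price $\ell_S/(4L)$.
\item If $a=S$ and its private part has no helpers, that part has price at least $(y_K-\eta)/(x+1)\ge\ell_S/(2L)$.
\end{itemize}
Otherwise $s=S$, and $P$ ends with the unique road whose private part carries both. Consider the first outer node of $P$. If it is a site, then $P$ contains an unused link. If not, $P$ reaches it along a different road, which falls under one of the three cases. Outside the stated exception, $P$ contains the edges used in the bound for that case.
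\end{proof}

\subsubsection{Arrivals, openings and closings}

\begin{claim}\label{cl:stable}
Suppose the carriers of the current stage have moved, and consider a worker of $U_a$.
\begin{enumerate}
\item If other workers are present at her site, then their path is her unique best response.
\item If she is alone at her site, and another worker uses the exit of the open level-$a$ hub, then the direct path through that exit is her unique best response.
\end{enumerate}
\end{claim}
\begin{proof}
The link in question ends at $r$, on the path to the open level-$s$ hub, or at the exit of an open hub. From each of these nodes, the tree path is the unique cheapest continuation. On the path to the hub this follows from Claims \ref{cl:backbone} and \ref{cl:detour}. From an exit, the only alternative to the edge to its hub is to pass through a site, at price at least $A_a-10\beta_a$.

In item 1, she pays at most $(A_a+\beta_a)/2+11\beta_a$, which is less than the cost of any other link. In item 2, she pays at most $A_a-7\beta_a+5\beta_a+\eps_a$. Every link that is not an exit link costs at least $A_a-1.1\beta_a$. A link to another exit is followed by an unused edge, for a total of at least $A_a$.
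\end{proof}

The remaining arrivals and moves of workers involve a worker who is alone at a site of $U_a$ with $a\ge s$. We will see that her prescribed path has price at most $A_a+2\beta_s$. Her links cost at least $A_a-10\beta_s$, so Claim \ref{cl:detour} rules out all indirect paths. The exception in that claim can arise only for helpers in part (b) of stage $S$, and we treat it in Claim \ref{cl:helpers}.

Consider a link that was added for a closed hub of level $a-1$. Its subtree is unused, so by inspection the link has relative price at least $A_a-\beta_a/10$. Together with the hub edge, this exceeds the cost of a home link. The same holds for a link of cost $A_a-7\beta_a$ to an unused exit. Hence an arriving worker outside the crew prefers a home link to all other links. For $a=S$, we use here that every competing tree path passes through a hub of level $s^*$, and that the open one is the cheapest of these hubs. This settles the arrivals of workers, other than the three selectors of stage $0$.

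Now let $h$ be the open hub of level $s-1$, with $s\ge1$. Its tree path has price at most $\frac59\beta_{s-1}$. For $s=1$ this holds because a selector uses the whole path, and for $s>1$ it follows from Claim \ref{cl:backbone}. We will see that every prescribed move of a crew member has relative price at most $A+2\eps$. Such a move beats her home links and her links for closed hubs of level $s-1$. \emph{It remains only to compare relative prices among her links for $h$.} For everyone but the closer, unused exits have relative price at least $A+3\beta$ and can be ignored.

\begin{claim}
The selectors, the carriers and the closer take their prescribed paths.
\end{claim}
\begin{proof}
Suppose the selectors have spelled a word $\omega$ of length $i-1$, and selector $a$ is next. Another selector uses the whole path from $\omega$ to $h$. Thus the link to $\omega a$ has relative price at most
\[
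A-\tfrac34b_{i-1}+\tfrac12(b_1+\dots+b_{i-1})\le A-\tfrac7{36}b_{i-1}.
\]
If the parent of a word is not a prefix of $\omega$, then its last two edges are unused, and its link has relative price above $A$. A word of length $i-1$ that ends in $a$ differs from $\omega$, and gives at least $A-\frac34b_{i-2}$. The link to a shorter word costs at least $A-1.075\,b_{i-2}$. Since $b_{i-1}=10b_{i-2}$, the word $\omega a$ is strictly best. This also covers the three arrivals in stage $0$.

For a carrier, the chosen leaf gives at most $A-\frac34\beta+\frac59\beta<A$, and every other leaf gives more than $A$. For the closer, the exit of the chosen leaf gives at most $A+\eps$, and every other exit gives at least $A+\beta$.
\end{proof}

The rest of the closing is covered by Claim \ref{cl:stable}.

\subsubsection{The steps}

\begin{claim}
The keys take their prescribed paths.
\end{claim}
\begin{proof}
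A key moves to a donor of some step $i$ when it is in her nominal state, so she gets relative price at most $A+i\eta+\eta/N$. Later donors of her lane carry only their clients, and give at least $A+(i+1)\eta$.

Earlier donors have lost their clients and helpers. Since keys leave a donor in decreasing order of rank, any other keys still there have lower rank than she does. Thus no edge of the private part has more users than in her nominal state, and the part between $g_1$ and the spine has fewer. The relative price is at least $A+\lambda/(q+2)^2>A+(N+1)\eta$.
\end{proof}

\begin{claim}\label{cl:road}
When helper $j$ is about to board or to leave road $i$, her link to that road has strictly smaller relative price than her other road links.
\end{claim}
\begin{proof}
Her road links at closed hubs of level $s$ have relative price above $A+\beta/2$, so consider the open hub. Roads before $i$ carry their clients, and roads after $i$ are empty. The only other helpers on these roads are $1,\dots,j-1$, on road $i$. Let $b$ be the price of the path from $z_{i,0}$ to $h$. Her link to road $i$ has relative price at most
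\[
R=A-\tfrac{11}{24}i\eta+b\le A+\eps .
\]
Her other links go to roads $i'$ with $g=|i'-i|\ge2$, and cost at least $A-\frac{11}{24}i'\eta-(L+1)d_j$.

If $i'>i$, the path from $z_{i',j}$ to $z_{i+1,0}$ is unused. The tree path from $z_{i',j}$ to $h$ then has price at least $b+(g-1)\eta+y_j$.

If $i'<i$, the spine segment of road $i-1$ has price at most $\eta/2$, and each earlier segment has price at most $\eta/3$. The tree path then has price at least
\[
b-\Bigl(\frac12+\frac{g-1}3\Bigr)\eta+\frac{\max\{0,y_j-\eta\}}{x_s+1}.
\]
For $g\ge2$, both $g-1-\frac{11}{24}g$ and $\frac{11}{24}g-\frac12-\frac{g-1}3$ are at least $\frac1{12}$. In both cases, therefore, the relative price exceeds $R$ by at least
\[
\frac{\eta}{12}+\frac{\max\{0,y_j-\eta\}}{x_s+1}-(L+1)d_j
\ \ge\ \frac{\eta+y_j/x_s}{24}-(L+1)d_j
\ \ge\ \Bigl(\frac k{24}-L-1\Bigr)d_j>0. \qedhere
\]
\end{proof}

\begin{claim}\label{cl:helpers}
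The helpers take their prescribed paths.
\end{claim}
\begin{proof}
Helper $j$ boards road $i$ at relative price exactly $J_{i,j}$. Let $\Lambda_{i,j}$ be her relative price just before she leaves it. In the meantime the clients have joined. If $s<S$, this lowers her payment on the road by
\[
\sum_{a\le j}\frac{d_a}{(j-a+1)(j-a+2)}\le d_j .
\]
If $s=S$, it lowers the payment by at most $\pi_j\le\delta$. With Claim \ref{cl:backbone}, we get
\begin{equation}\label{eq:J}
|J_{i,j}-(A-\theta_id_j)|\le\eps,\qquad \Lambda_{i,j}\ge A-\theta_id_j-\delta-\eps .
\end{equation}
When she boards road $i+2$, the two additional spine segments have price at most $\eta/2+\eta/3$. The path from $z_{i,0}$ to $h$ has at least as many users as it had when she boarded or left road $i$. As $\frac56-2\cdot\frac{11}{24}=-\frac1{12}$,
\begin{align}
J_{i+2,j}&\le\Lambda_{i,j}-\eta/12&&\text{if }\theta_{i+2}=\theta_i+1,\label{eq:park}\\
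J_{i+2,j}&\le J_{i,j}-\eta/12&&\text{if }\theta_{i+2}=\theta_i.\label{eq:flat}
\end{align}

We next discard most of her donor and parking links. Suppose that, when she moves, the key of rank $q+1$ is absent from some donor of her lane. Then no edge of its private part has more users than in the nominal state of her donor link. The part between $g_1$ and $g_2$ has at most one other user, rather than at least two. The link is therefore at least $\lambda/6$ above its nominal price. The same bound holds for a parking link on any donor other than the one where she is resting or about to rest, since such a donor has at most one user. All nominal prices and all $J_{i,j}$ lie in $[A-3\delta,A+\delta]$, and $\lambda=k^3\delta$. So these links can be ignored.

By Claim \ref{cl:road}, at most three links remain: one road link, and her donor and parking links on the current donor. Helpers leave a donor in the reverse of the order in which they boarded it. So whenever she boards or leaves it, the other helpers there are exactly those of lower rank. Let $i$ be a step in which she rests.

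\emph{Step $i$ is fresh.} The last key is absent, so her donor link can be ignored. Her parking link is in its nominal state both when she takes it and when she leaves it. Its relative price lies between $J_{i+1,j}+\eta/24$ and $J_{i+1,j}+\eta/24+\eta/N$. This is above $J_{i+1,j}$, and by \eqref{eq:park} it is below $\Lambda_{i-1,j}$. Both moves are as prescribed.

\emph{Step $i$ is old, and she boards the donor.} The donor link gives at most
\[
A-\theta_{i-1}d_j-\delta-k\eps+\eta/N,
\]
which is below $\Lambda_{i-1,j}$ by \eqref{eq:J}. Suppose she also has a parking link there, from step $i-2$. The part between $g_1$ and the spine has one more user than in its nominal state, namely the last key. That link gives at least $J_{i-1,j}-\lambda/q^2=J_{i-1,j}-\delta/k$, which is worse than the donor link by \eqref{eq:J}.

In stage $S$, every road link by itself costs at least $A-\delta-\eps$, whereas her prescribed path has total price at most $A-\delta-(k-1)\eps$. This disposes of the exception in Claim \ref{cl:detour}.

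\emph{Step $i$ is old, and she leaves the donor in step $i+1$.} Let her rank be $q+1+u$. The client has left, so her relative price exceeds the nominal price by at least
\[
\frac{\lambda}{(u+1)(u+2)}+\sum_{c=1}^u\frac{\Delta}{c(c+1)}
=\Delta+\frac1{u+1}\Bigl(\frac\lambda{u+2}-\Delta\Bigr)\ge(1-k^{-2})\Delta .
\]
For the inequality, note that $\lambda\ge(u+2)\Delta$ when $u<k^2$. Since $\theta_{i+1}\ge\theta_{i-1}-\frac1{k-1}$, the price $J_{i+1,j}$ exceeds the same nominal price by at most
\[
\delta+\frac\delta{k^2}+\frac{\delta}{k-1}+\eps=\Bigl(1+\frac1k+\frac2{k^2}+O(k^{-3})\Bigr)\delta .
\]
This is less than $(1-k^{-2})\Delta=(1+1/k+4/k^2-O(k^{-3}))\delta$, so she prefers road $i+1$ to staying. If she has a parking link on this donor, the last key now makes up for the absent client, and its load is exactly nominal. That link gives more than $J_{i-1,j}$. In this case $\theta_{i+1}=\theta_{i-1}$, so $J_{i-1,j}>J_{i+1,j}$ by \eqref{eq:flat}.
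\end{proof}

\begin{claim}
The clients take their prescribed paths.
\end{claim}
\begin{proof}
By Claim \ref{cl:detour}, a path whose last outer node is a site has price at least $\ell$. Every other path ends with a whole road and a tree path.

Let $s<S$. The prescribed path has price at most $\rho+w+\pi_K+\eps\le(1-k^{-2}+k^{-7})\ell$. Every other road gives more.
\begin{itemize}
\item On her own donor, if she has one, she pays at least $\ell$ by \eqref{eq:rest}.
\item On any other road of level at most $s$, the private part has at most one user, apart from a portion of cost at most $2\lambda$. By \eqref{eq:length}, its price is at least $(1-\frac12k^{-2}-O(k^{-5}))\ell$.
\item A road of level $a>s$ is unused and costs at least $\ell_a$. The tree path from its hub adds at least $\ell-\ell_a$.
\end{itemize}
Her leg is the unique cheapest way to reach $v$, since every other edge at her source is unused and costs more than $\rho$.

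Let $s=S$. By the choice of the label, the clients who move in step $i$ have source $v_i$. Road $i$ gives them price at most $w+\pi_K+\eps<\ell/(3L)$. Every other road has price at least $\ell/(2L)$, by the first and third cases in the proof of Claim \ref{cl:detour}.
\end{proof}

\subsection{The Equilibrium Reached}\label{sec:final}

\begin{claim}
The state at the end of stage $S$ is a NE of cost $\Omega(\sqrt N/L)$, and $\OPT\le k^{73}$.
\end{claim}
\begin{proof}
Every worker either shares her site or uses the exit of an open hub. By Claim \ref{cl:stable}, no worker is suboptimal.

Let $Y=y_K-\eta+w$ be the cost of the private part of a level-$S$ road, so that $x\ell/(2L)\le Y\le2x\ell/L$. Let $b\le\eps$ be the price, for a client, of the tree path from the open level-$S$ hub. A client at $v_i$ pays at most $Y/x+N\eta+b<\ell$. A path whose last outer node is a site, or that ends with an unused road, has price at least $\ell$. Any other deviation ends with an occupied road $i'\ne i$. It must enter $v_{i'}$ by an unused edge, so its price is at least $\rho+Y/(x+1)+b$. Since $\ell=\Omega(x^{-2})$,
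\[
\rho=\frac\ell x>\frac{2\ell}{Lx}+\frac1N\ge\frac{Y}{x(x+1)}+N\eta .
\]
Thus the state is a NE. Its cost is at least $x^3Y\ge N\ell_S/(2L)=\Omega(\sqrt N/L)$.

We now connect all sources cheaply. The pools $U_0,\dots,U_{S-1}$ have $O(k^{72})$ sites, each at distance $O(1)$ from $r$. The $O(xk^8)$ sites of $U_S$ have home links of cost $O(1/x)$ to one common hub, whose tree path costs $O(1)$. A road of level $1$ connects $v$ to $r$ at cost $O(1)$. The legs cost $x^3\rho=\sqrt N\ell_S\le\sqrt k$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k$ copies of the game that share only the root. The total number of players satisfies $N\le n\le k^{O(1)}N$, and the optimum is at most $k^{74}$. Paths are simple, so the copies do not interact.

The rule follows the schedule in every copy. If the schedule cannot be followed in some copy, the rule leaves that copy alone until all players have arrived, and then leads it to an arbitrary NE. The events of Claim \ref{cl:time} are independent across copies. Hence some copy succeeds with probability at least $1-(29/30)^k\ge1-1/n$. In that case the final NE costs at least $(\sqrt n/k^{O(1)})\cdot\OPT$.

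Finally, fix the sorted list of arrival times at a value for which the conditional probability of success is at least its average. This makes the rule deterministic.
\end{proof}

\section{Equilibrium-Preserving and Random Deviator Rules}\label{sec:upper}

The rule above keeps almost all players suboptimal, and it chooses the deviators with great care. In this section we show that both features are necessary for a polynomial loss. The notation of Section \ref{sec:lower} is no longer in force.

Number the players in the order of a depth-first traversal of an optimal tree. The closed tour that visits $r$ and their sources in this order has length at most $2\,\OPT$. For a state $p$, let $f^{\rm in}_p$ and $f^{\rm out}_p$ be the average entry prices of the present and of the absent players. Write $\hat t=\min\{t,n-t\}$.

\subsection{The Price Paid by the Next Arrival}

\begin{lemma}\label{lem:sample}
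Let $0<\zeta\le1$ and $1\le t<n$. Let $p$ be any random state whose present players are the first $t$ arrivals. Then
\[
\E f_p^{\rm out}\le(1+\zeta)\,\E f_p^{\rm in}+O(\zeta^{-2}\log n)\,\OPT/\hat t .
\]
\end{lemma}
\begin{proof}
Let $\kappa=\lceil C\zeta^{-2}n\ln n/\hat t\,\rceil$ for a large constant $C$. If $\kappa>n$, the claim follows from $f_p\le\OPT$. Otherwise, cut the tour into blocks of between $\kappa$ and $2\kappa$ consecutive players.

A hypergeometric variable $X$ with mean $\mu$ satisfies $\Pr[|X-\mu|>a\mu]\le2e^{-a^2\mu/3}$ for $0<a\le1$ \cite{Hoe}. Hence, with probability at least $1-1/n$, every block $B$ contains a $(1\pm\zeta/3)|B|/n$ fraction of the present players and of the absent players.

Let $m_B$ be the minimum of $f_p$ on $B$, and let $l_B$ be the length of the tour within $B$. On this event, Observation \ref{ob:entry} gives
\[
f_p^{\rm out}\le(1+\zeta/3)\sum_B\frac{|B|}n(m_B+l_B)\le\frac{1+\zeta/3}{1-\zeta/3}f_p^{\rm in}+\frac{6\kappa}n\OPT .
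\]
The factor of $f_p^{\rm in}$ is at most $1+\zeta$. The complementary event contributes at most $\OPT/n$.
\end{proof}

Let $p_t$ be the state just before arrival $t+1$, let $p_n$ be the final NE, and put $\varphi_t=\E\Phi(p_t)$. Given the history, the next arrival is uniform among the absent players. Therefore
\begin{equation}\label{eq:rec}
\varphi_1\le\OPT,\qquad \varphi_{t+1}\le\varphi_t+\E f^{\rm out}_{p_t}.
\end{equation}
This yields the known upper bound that Theorem \ref{thm:main} matches.

\begin{theorem}[Charikar et al.\ \cite{CKMNS}]
Every deviator rule has ratio at most $\sqrt n\polylog n$.
\end{theorem}
\begin{proof}
Take $\zeta=1/H_n$. By Observation \ref{ob:entry}, Lemma \ref{lem:sample} and \eqref{eq:rec},
\[
\varphi_{t+1}\le\Bigl(1+\frac{1+\zeta}{2t}\Bigr)\varphi_t+O(\log^3n)\,\OPT/\hat t .
\]
The product of the factors is $O(\sqrt n)$, and $\sum_t1/\hat t=O(\log n)$.
\end{proof}

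\subsection{Equilibrium-Preserving Rules}

Following \cite{CNPSU}, call a rule \emph{equilibrium-preserving} if it admits a player only when the present players are at a NE.

\begin{theorem}\label{thm:eq}
Every equilibrium-preserving rule has ratio at most $e^{(4+o(1))\sqrt{\ln n}}$.
\end{theorem}
\begin{proof}
We first bound the cost of the lightly loaded edges in a NE. Comparisons of this kind between neighbors on a tour are standard in work on the price of stability; see \cite{FKLOS,Li}. Let $P_i$ and $c_i$ be the path and the cost of player $i$. Player $j$ could walk to the source of $i$ and follow $P_i$, so
\[
c_j\le\dist(i,j)+c_i-\sum_{e\in P_i\setminus P_j}\frac{c_e}{n_e(n_e+1)} .
\]
Adding the symmetric inequality gives
\[
\sum_{e\in P_i\triangle P_j}\frac{c_e}{n_e(n_e+1)}\le2\,\dist(i,j).
\]
This also holds for a dummy player at $r$ with the empty path. Sum over consecutive present players on the tour, including the dummy. Every edge in use is counted at least twice, so $\sum_{e:n_e>0}c_e/(n_e(n_e+1))\le2\,\OPT$. Hence, for every integer $z\ge2$, every NE satisfies
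\[
SC\le2z(z+1)\OPT+\Phi/\ln z .
\]
Observation \ref{ob:entry}, Lemma \ref{lem:sample} with $\zeta=1$, and \eqref{eq:rec} now give
\[
\varphi_{t+1}\le\Bigl(1+\frac2{t\ln z}\Bigr)\varphi_t+O(z^2+\log n)\,\OPT/\hat t .
\]
Thus $\varphi_n\le e^{2H_n/\ln z}\cdot O((z^2+\log n)\log n)\,\OPT$. Take $z=\lceil e^{\sqrt{\ln n}}\rceil$.
\end{proof}

\subsection{Uniformly Random Deviators}

A \emph{pattern} is a fixed sequence of steps, each an arrival or a \emph{revision}, that begins with the first arrival and ends with the last. In a revision, a uniformly random present player is chosen, and she switches to a best response if she is suboptimal. Index the steps after the first by $T=1,2,\dots$, and let $t_T$ be the number of players present before step $T$. The \emph{weight} of the pattern is $W=\sum_T1/t_T\ge H_{n-1}$.

\begin{theorem}\label{thm:random}
A pattern of weight $W$, followed by arbitrary improving moves, reaches a NE of expected cost $O(W^2\log n)\,\OPT$. In particular, activating a uniformly random one of the $n$ players at every step has ratio $O(\log^3n)$.
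\end{theorem}
\begin{proof}
We start from the observation, used in \cite{CCLNO,CKMNS}, that buying an edge halves its price for nearby players. Once revisions are allowed, entry prices can also rise. We show that random revisions raise them slowly, and charge the purchases to the average entry price.

Let $F_T$ be the average entry price over all $n$ players before step $T$. Split the step in two. First the active player is removed, if she is present. Then she inserts a cheapest path, possibly her old one. Let $F'_T$ be the average entry price in between, and let $b_T$ be the total cost of the inserted edges that were unused at that moment. The quantity
\[
B=\OPT+\sum_T\E b_T
\]
bounds the expected social cost at every step of the pattern.

{\em Removal.} Consider a revision with $t$ players present. Fix any player $u$ and a path $P$ that attains her entry price $f(u)$. The expected increase of $\sum_{e\in P}c_e/(n_e+1)$ is
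\[
\sum_{e\in P:\,n_e>0}\frac{n_e}t\cdot\frac{c_e}{n_e(n_e+1)}\le\frac{f(u)}t .
\]
So $\E F'_T\le(1+1/t_T)\E F_T$ in a revision. In an arrival, $F'_T=F_T\ge F_{T+1}$ and $t_{T+1}=t_T+1$. In both cases,
\begin{equation}\label{eq:tel}
t_T\,\E(F'_T-F_{T+1})\le\E\bigl(t_TF_T-t_{T+1}F_{T+1}+F_T\bigr).
\end{equation}

{\em Insertion.} Let $i$ be the active player. The insertion raises no entry price, and it lowers that of $i$ by at least $b_T/2$. By Observation \ref{ob:entry}, it lowers that of any player $u$ by at least $b_T/2-2\,\dist(i,u)$.

For $\kappa\le n$, consider the players $i,\dots,i+\kappa-1$, cyclically, and let $D_i$ be the length of the tour that they span. Then
\[
F'_T-F_{T+1}\ge\frac\kappa n\Bigl(\frac{b_T}2-2D_i\Bigr).
\]
Unconditionally, $i$ is uniform among all $n$ players, so $\E D_i\le2\kappa\,\OPT/n$. Put $a=8W$. If $t_T\ge a$, choosing $\kappa=\lceil an/t_T\rceil$ gives
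\begin{equation}\label{eq:buy}
\E b_T\le\frac{2t_T}a\,\E(F'_T-F_{T+1})+\frac{16a}{t_T}\OPT .
\end{equation}
If $t_T<a$, then \eqref{eq:buy} holds because $b_T\le\OPT$.

{\em Summation.} We have $F_T=\frac tnf^{\rm in}+\frac{n-t}nf^{\rm out}$ with $t=t_T$, and $(n-t)/(n\hat t\,)\le1/t$. By Observation \ref{ob:entry} and Lemma \ref{lem:sample} with $\zeta=1$,
\[
\E F_T\le\bigl(2B+O(\log n)\OPT\bigr)/t_T .
\]
Sum \eqref{eq:buy} over $T$, using \eqref{eq:tel} and $t_1F_1\le\OPT$:
\[
B\le\OPT+\frac2a\Bigl(\OPT+W\bigl(2B+O(\log n)\OPT\bigr)\Bigr)+16aW\,\OPT=\frac B2+O(W^2)\,\OPT .
\]
Hence $B=O(W^2)\OPT$. After the last arrival, the expected potential is at most $H_nB$, and later moves only decrease it. This proves the first statement.

Under uniform activation, condition on which steps are arrivals. Each arrival is then uniform among the absent players, and each revision is uniform among the present players, so the first statement applies. The number of steps with $t_T=t$ is geometric with mean $n/(n-t)$, and its second moment is at most $2n^2/(n-t)^2$. By the triangle inequality,
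\[
(\E W^2)^{1/2}\le\sum_{t=1}^{n-1}\frac{\sqrt2\,n}{t(n-t)}=O(\log n). \qedhere
\]
\end{proof}

\section{Conclusions and Open Problems}

An empty initial network and a random order of arrival do not suffice to make BR dynamics efficient. The worst ratio of a deviator rule is $\sqrt n$ up to polylogarithmic factors. Restoring equilibrium between arrivals reduces the ratio to $n^{o(1)}$, and uniformly random activation reduces it to $O(\log^3n)$.

Three questions remain. First, our graphs are exponentially large, because they contain a copy of each stage for every possible label. Does the lower bound hold on graphs of polynomial size? Second, our rule uses the history of the play. How do simple local rules, such as the Max-Cost and Min-Path rules of \cite{FST}, perform when arrivals interrupt them before they converge? Third, we do not know whether Theorem \ref{thm:eq} can be improved to a polylogarithmic bound, or what the correct power of $\log n$ is in Theorem \ref{thm:random}.

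\end{document}
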